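\documentclass[aip,twocolumn,amsmath,amssymb,letterpaper]{revtex4}

\def\eqq#1{Eq.~(\ref{#1})}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\lL{\ell_{\rm L}}
\def\lS{\ell_{\rm S}}
\def\lX{\ell_{\rm X}}
\def\GL{\Gamma_{\rm L}}
\def\GS{\Gamma_{\rm S}}
\def\GX{\Gamma_{\rm X}}
\def\FL{F_{\rm L}}
\def\FS{F_{\rm S}}
\def\FX{F_{\rm X}}
\def\Nc{N_{\rm c}}

\begin{document}

\title{Exact limits of validity of Ostwald's rule and the Stranski-Totomanow conjecture in a lattice model of crystallization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a vapor crystallizes directly or by way of a liquid is usually predicted by comparing bulk free energies (Ostwald's rule) or nucleation barriers (the Stranski-Totomanow conjecture). Simulations of a lattice model of patchy particles, due to Hedges and Whitelam, show that both rules can fail, but the accompanying theory is qualitative and omits dynamics. Here we solve the nucleation problem for this model in the limit of many orientational states, in any dimension $d\geq2$ and for any ratio of rotation and translation rates. Starting from the microscopic dynamics, we prove closed-form expressions for the nucleation exponent and for the boundaries between pathways. Besides the direct and indirect pathways there is a third, opened by rapid rotation, that avoids both saddle points of the free energy surface. We also prove that sluggish rotation can cause a liquid to cover the substrate even when the critical nucleus is crystalline. The first phase to nucleate and the first to appear in bulk are therefore subject to different controls.
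\end{abstract}
\maketitle

\section{Introduction}

A vapor below its triple point may crystallize in one step, or it may first condense to a liquid. Ostwald's rule of stages predicts the phase nearest the parent in free energy~\cite{ostwald}, and the Stranski-Totomanow (ST) conjecture predicts the phase with the lowest nucleation barrier~\cite{stranski}. Both have exceptions~\cite{sanders,sanz}. Hedges and Whitelam~\cite{hw} found exceptions to both in a two-dimensional lattice gas of anisotropic particles. In their simulations the critical nucleus changes from liquid to crystal as the orientational attraction grows, although the ordering of the bulk phases does not change, and the pathway observed depends on how fast particles rotate. They summarized the thermodynamic trend in a mean-field `pathway diagram', which is qualitative and does not involve dynamics.

Related work has made the thermodynamic picture quantitative, given surface tensions and driving forces as inputs. Capillarity theory yields a free energy surface for composite droplets~\cite{iwamatsu,kashchiev} that agrees well with lattice simulations~\cite{eaton}, and predicts the size at which a growing fluctuation prefers to change phase~\cite{james}. Comparing liquid and crystal barriers predicts the nuclei seen in simulations of colloid-polymer mixtures~\cite{gispen}. Reduced kinetic descriptions show that unequal mobilities can divert a flux from a saddle point~\cite{trinkaus,bz,peters}, and that ordering kinetics within subcritical clusters affects nucleation~\cite{bowles}. Rigorous results are available for the Ising model~\cite{ss} and for low-temperature three-state models~\cite{cirillo,bet}. The closest is Cirillo and Olivieri's proof of a switch between one-step and two-step nucleation in the Blume-Capel model~\cite{cirillo}. There the intermediate phase is ordered, and there is no adjustable second mobility. We know of no derivation from microscopic dynamics of a pathway diagram whose intermediate is stabilized by entropy, or of its dependence on mobility.

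Here we give such a derivation for the Hedges-Whitelam model, in the limit of many orientational states. We assume no capillarity approximation, reaction coordinate or local equilibrium. Our central result, \eqq{main}, gives the nucleation exponent and the pathway for every rotation rate and every dimension $d\geq2$. It shows exactly where each rule correctly predicts the nucleus. We then show that the phase that first covers the substrate need not be the one that nucleated. Proofs are given in the Appendices.

\section{Model and dynamical protocol}

The substrate is a cube of $L^d$ sites of the hypercubic lattice. We keep its exterior empty, in place of the periodic boundaries of Ref.~\cite{hw}. A site is vacant or holds a particle with one of $R$ orientations, $R$ being even. Neighboring particles have energy $-J$, plus $-Q$ if aligned or $+Q$ if antialigned. We set $k_{\rm B}T=1$ and write the chemical potential as
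\beq
\mu=-dJ-\ln R+h_0,\qquad h_0\geq0 .
\eeq
Ref.~\cite{hw} corresponds to $d=2$ and $h_0=0$. We use the Monte Carlo moves of that paper (Appendix A). Particles are exchanged with a bath, and rotate by one unit at a time. The ratio of proposal rates for rotation and removal is $r\geq0$, and we define $\omega\equiv\ln(1+r)$. The substrate is initially empty, and we follow it until it is first covered, meaning that every site is occupied.

The following combinations of parameters will turn out to be the driving forces for condensation and freezing:
\beq
h=h_0+d\epsilon,\quad g=dQ-\ln R-d\epsilon,\quad \epsilon\equiv\frac{{\rm e}^Q}{R}.
\label{hg}
\eeq
They define a length $\lL=(d-1)J/h$ and a free energy $\GL=J\lL^{d-1}$. We take $Q\to\infty$ with $h=o(Q)$, in such a way that
\beq
a\equiv\frac{Q}{J},\qquad u\equiv\frac{h+g}{h},\qquad K\equiv\frac{L}{\lL}
\eeq
have finite limits satisfying $0<a<d/(d-1)$, $u>1$ and $K>1$. The ratio $\omega/\GL$ may have any limit in $[0,\infty]$. In this limit $\ln R\approx dQ$, and $h_0=0$ is allowed. Strict inequalities between lengths or free energies refer to their limiting values in units of $\lL$ or $\GL$.

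A {\em cluster} is a maximal connected set of particles, and a {\em grain} is a maximal connected set of particles of the same orientation. Either is {\em large} if it has more than $m$ sites, where $m$ is a slowly diverging cutoff (Appendix A). Let $N$ and $\Nc$ be the numbers of particles in large clusters and large grains. The lengths $x=N^{1/d}$ and $y=\Nc^{1/d}\leq x$ measure the condensate and its crystalline part.

\section{Thermodynamic Results}

Let $Z(N,\Nc)$ be the total Boltzmann weight of configurations with given order parameters. In Appendix B we prove that, uniformly over attainable values,
\beq
-\ln Z(N,\Nc)=F(x,y)+o(\GL),
\label{surface}
\eeq
where $F(x,y)=\FL(x)+\FX(y)$ and
\beq
\FL(x)=dJx^{d-1}-hx^d,\quad \FX(y)=dQy^{d-1}-gy^d .
\eeq
This has the capillarity form proposed by Iwamatsu~\cite{iwamatsu}, with zero spreading coefficient, but its coefficients are now fixed by the Hamiltonian. The bulk free energies of vapor, liquid and crystal are $0$, $-h$ and $-(h+g)$, so Ostwald's rule always predicts the liquid.

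The term $d\epsilon$ in \eqq{hg} comes from isolated aligned pairs in the liquid. Hedges and Whitelam noted that orientational correlations lower the liquid's free energy, but their mean-field theory omits them. At $h_0=0$ these pairs supply the whole leading-order driving force for condensation.

The function $\FL$ has its maximum $\GL$ at $\lL$. The function $\FX$, which describes freezing within a liquid, has its maximum $\GX=Q\lX^{d-1}$ at $\lX=(d-1)Q/g$, and returns to zero at $\ell_0=dQ/g$. A wholly crystalline droplet has free energy $\FS=\FL+\FX$, with maximum $\GS=(J+Q)\lS^{d-1}$ at $\lS=(d-1)(J+Q)/(h+g)$. We call $(\lL,0)$ and $(\lS,\lS)$ the liquid and crystal saddles.

The two barriers are equal when $u=(1+a)^{d/(d-1)}$. For $h_0=0$ this is the line
\beq
Q=\frac{\ln R}{d}+\left(1+\frac{Q}{J}\right)^{\frac{d}{d-1}}R^{-\frac{d-1}{d}}\,[1+o(1)] .
\label{line}
\eeq
It is the analog of the crossover line located by simulation in Ref.~\cite{hw}. Replacing the factor $(1+Q/J)^{d/(d-1)}$ by $1$ gives the freezing line $g=0$. The liquid therefore has the lower barrier in a band above the freezing line whose width is of order $R^{-(d-1)/d}$.

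\section{Dynamical Results}

Rotation enters through a single length. Let $\ell_\omega$ be the solution in $[\lX,\ell_0]$ of
\beq
\FX(\ell_\omega)=\max(\GX-\omega,0),
\eeq
and let $\ell_*=\min\{\lL,\max(\lS,\ell_\omega)\}$. Let $t_{\rm V}$ be the lifetime of the vapor, defined as the mean time spent with $N=0$ before the substrate is covered. In Appendix C we prove that
\begin{gather}
\ln t_{\rm V}=\omega+\Gamma+o(\GL),\nonumber\\
\Gamma=\min\{\GL,\FS(\ell_*)\}.
\label{main}
\end{gather}
The additive term $\omega$ only reflects the rate ${\rm e}^{-\omega}$ at which removals are proposed. We also prove that, with probability tending to one and to accuracy $o(\lL)$, trajectories behave in one of three ways.

{\em Indirect pathway}, if $\FS(\ell_*)>\GL$. When the condensate first reaches size $\lL$ it is liquid. The trajectory passes through the liquid saddle.

{\em Direct pathway}, if $\FS(\ell_*)<\GL$ and $\ell_\omega<\lS$. The trajectory passes through the crystal saddle, and no liquid critical nucleus forms.

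{\em Conversion pathway}, if $\FS(\ell_*)<\GL$ and $\ell_\omega>\lS$. The trajectory passes through $(\ell_\omega,\lX)$ by means of rotations. A condensate too small to grow as a liquid thus acquires a critical crystal nucleus, at a size at which it can grow as a crystal. No growth occurs through either saddle, and $\Gamma$ is smaller than both $\GL$ and $\GS$.

These cases cover all parameter values apart from the boundaries between them. Applied to the nucleus, Ostwald's rule is therefore correct precisely when $\FS(\ell_*)>\GL$. Because $\FS(\ell_*)\leq\GS$, the ST conjecture is correct whenever it predicts a crystal. It wrongly predicts a liquid precisely when
\beq
\FS(\ell_*)<\GL<\GS .
\label{st}
\eeq
If $\omega=o(\GL)$ then $\ell_\omega=\lX$ to leading order, \eqq{st} has no solutions, and $\Gamma=\min(\GL,\GS)$. The ST conjecture for the nucleus is then a theorem. This remains so at $r=0$, because exchange with the bath can reorient a particle.

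In two dimensions the pathway diagram is elementary, since $\ell_\omega=Q/g+\sqrt{\min(\omega,\GX)/g}$. Its two extremes are shown in Table~\ref{tab}. On the line $\GL=\GS$ we have $\lS=\lL/(1+a)$, $\lX=\lL/(2+a)$ and $g=a(2+a)h$. Conversion sets in there when $\ell_\omega$ passes $\lS$, that is, when
\beq
\ln(1+r)>\frac{a}{(1+a)^2(2+a)}\,\GL .
\eeq
The coefficient is less than $1/10$ for all $a$. Rotation must be exponentially fast to defeat the ST conjecture, but a tenth of the barrier suffices in the exponent.

\begin{table}[t]
\caption{\label{tab}Ranges of $u$ for each pathway in two dimensions. For $h_0=0$, $u\simeq\sqrt{R}\,(Q-\frac12\ln R)$. For $a\geq1$ the right-hand conversion range has no upper limit, and the direct pathway is absent.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Pathway & $\omega=o(\GL)$ & $\omega\geq\GX$\\
\hline
Indirect & $u<(1+a)^2$ & $u<1+2a$\\
Conversion & none & $1+2a<u<\frac{1+a}{1-a}$\\
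Direct & $u>(1+a)^2$ & $u>\frac{1+a}{1-a}$
\end{tabular}
\end{ruledtabular}
\end{table}

Sluggish rotation leaves the nucleus unchanged at leading order, but it can change what grows from it. Take $d=2$, a supersaturation high enough that $h\gg\sqrt Q$, and $u<2(1+a)$. Suppose that $r\leq1$ and, for some fixed $\delta>0$,
\beq
J+\max(0,J+\ln r)\leq(2-\delta)Q .
\label{slow}
\eeq
In Appendix D we prove that, with probability tending to one, the fraction of particles that have an aligned neighbor at the moment of coverage is at most $c/K^2$, with $c$ independent of $K$. A large substrate is therefore covered by liquid. If instead we send $r\to\infty$ before taking our limit, at the same state point and with $L>\ell_0$, then it is covered by crystal. The macroscopic form of Ostwald's rule can thus be switched on and off by $r$ alone.

In particular, take $Q<J<2Q$ and $(1+a)^2<u<2(1+a)$, with $r$ small enough to satisfy \eqq{slow}. The crystal then has the lower barrier and nucleates first, yet the first bulk phase is the liquid. Applied to bulk phases, the ST conjecture fails here although $\GL-\GS$ diverges. This behavior resembles the cross-nucleation of a fast-growing polymorph by a slow-growing one~\cite{yu}.

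\section{Conclusions}

We have derived the pathway diagram of the Hedges-Whitelam model from its microscopic dynamics. A liquid nucleus is selected by the single inequality $\FS(\ell_*)>\GL$, which contains the effects of both attractions, the angular specificity, the supersaturation and the rotation rate. The switch between pathways occurs in every dimension $d\geq2$, which confirms in this limit the expectation of Ref.~\cite{hw} that it is not peculiar to two. The two extremes of mobility defeat the lowest-barrier rule in different ways: 1) rapid rotation changes the nucleus, in favor of the crystal; and 2) sluggish rotation changes the product of growth, in favor of the liquid.

Our results are asymptotic, and give exponents but not prefactors. They do not resolve competitions decided by a few $k_{\rm B}T$, such as those simulated at $R=24$, and they do not extend to the liquid-vapor critical point. The conditions for coverage by liquid are sufficient, but we do not claim that they are necessary, and they require $h_0>0$. Determining the first bulk phase at $h_0=0$ for all $r$ remains an open problem.

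\appendix

\section{Dynamical details}

Let $A$ be the occupied set of a configuration $\eta$, and $P(A)$ the number of lattice bonds leaving it. The number of bonds within $A$ is $d|A|-P(A)/2$. The Boltzmann weight is therefore
\begin{gather}
w(\eta)=R^{-|A|}\,{\rm e}^{-G(A)+Q(n_+-n_-)},\nonumber\\
G(A)\equiv\tfrac12JP(A)-h_0|A|,
\label{weight}
\end{gather}
where $n_+$ and $n_-$ count aligned and antialigned bonds. The empty configuration has weight 1.

Each site is updated at unit rate. Let $p=1/(1+r)={\rm e}^{-\omega}$. In the protocol of Ref.~\cite{hw}, a move from weight $w$ to weight $w'$ has rate $\min(1/R,\,pw'/w)$ for insertion with a given orientation, $\min(p,\,w'/(Rw))$ for removal, and $\frac12(1-p)\min(1,w'/w)$ for rotation by $\pm1$. The {\em conductance} $\kappa(\eta,\eta')$ of a move, $w(\eta)$ times its rate, is symmetric.

{\em Error terms.} Write $g_0=dQ-\ln R=g+d\epsilon$. Our assumptions imply $g_0=O(Q/L)$, $\epsilon={\rm e}^{-(d-1)Q+o(Q)}$, $L\to\infty$ and $L={\rm e}^{O(Q)}$. Moreover $\GL$, $QL^{d-1}$ and $hL^d$ are of the same order. We set $m=b^d$, where the integer $b$ diverges slowly enough that $m\leq Q$ and $m=o(L)$. Terms of order $Qm$, $o(QL^{d-1})$ or $o(\epsilon L^d)$ are then all $o(\GL)$.

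Changing one site changes $w$ by a factor between ${\rm e}^{-O(Q)}$ and ${\rm e}^{O(Q)}$. Every exchange (insertion or removal) thus has rate $p\,{\rm e}^{\pm O(Q)}$. Rotations have rate at most 1, and at least ${\rm e}^{-O(Q)}$ if $r\geq1$. One move changes $N$ and $\Nc$ by $O(m)$, and so changes $x$ and $y$ by $o(\lL)$. Rotations do not change $N$.

{\em Capacity.} We use two standard facts about reversible Markov chains~\cite{bovier}. Define $\mathcal D(\phi)=\sum\kappa(\eta,\eta')[\phi(\eta)-\phi(\eta')]^2$, summing over unordered pairs. The capacity $\mathcal C$ is the minimum of $\mathcal D(\phi)$ over functions equal to 1 on the empty configuration and 0 on all covered ones. First, the minimizer $\phi_*$ takes values in $[0,1]$. Second, starting from the empty configuration, the mean time spent in $\eta$ before coverage is $w(\eta)\phi_*(\eta)/\mathcal C$. Hence
\beq
1/\mathcal C\leq t_{\rm V}\leq Z(0,0)/\mathcal C ,
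\label{life}
\eeq
and any given move is made before coverage at most $\kappa/\mathcal C$ times on average.

\section{Free energy surface}

{\em Upper bound on $Z$.} Fix $A$ and its partition into grains. Each grain has at most $R$ orientations. Dropping the antialignment penalty, the total weight is at most ${\rm e}^{-G(A)}\prod_Cz(C)$, where
\beq
z(C)=\exp\left[g_0(|C|-1)-\tfrac12Q\,(P(C)-2d)\right].
\label{grain}
\eeq
A single particle has $z=1$, and an aligned pair has $z=\epsilon$.

We first sum over small sets. A connected set of at most $m$ sites fits in a cube of side $m$ and is determined by its boundary bonds. Up to translation there are thus at most $[d(m+2)^d]^P={\rm e}^{o(Q)P}$ such sets of perimeter $P$. A connected set of three or more sites has $P\geq4d$: either it is a straight line, with $P\geq6d-4$, or each of its $d$ coordinate projections has at least two points. Since $g_0m=o(Q)$, the sum of $z$ over translation classes of small sets with at least two sites is
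\beq
\zeta=d\epsilon+O({\rm e}^{-dQ+o(Q)})=d\epsilon\,[1+o(1)].
\eeq
Small grains lie among the $|A|-\Nc$ particles outside large grains. Using $\prod(1+z)\leq\exp\sum z$, their sum contributes at most $\exp[\zeta(|A|-\Nc)]$. In the same way the sum over small clusters, including their share of this factor, contributes at most $\exp[L^d{\rm e}^{-dJ+o(Q)}]$. This is $\exp[o(\epsilon L^d)]$, because $dJ>(d-1)Q$.

We next sum over large sets. For $\sigma=J$ or $Q$, let $W_\sigma(n)$ be the sum of $\prod_C{\rm e}^{dQ-\sigma P(C)/2}$ over families of disjoint, large, connected sets with $n$ sites in total. We claim that
\beq
W_\sigma(n)\leq\exp\left[-d\sigma n^{1-1/d}+o(\GL)\right].
\label{large}
\eeq
Call a finite set {\em simple} if it and its complement are connected. We use two known facts. A finite set has $P(C)\geq2d|C|^{1-1/d}$, by the Loomis-Whitney inequality~\cite{lw}. And at most $c_d^P$ simple sets of perimeter $P$ contain a given site, where $c_d$ depends only on $d$; this is the Peierls bound~\cite{timar,lm}.

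The {\em holes} of $C$ are the finite components of its complement, and its {\em hull} is its union with them. Hulls and holes are simple, and $P(C)$ is the sum of their perimeters. Different members of a family have different hulls and different holes, because $C$ contains the inner rim of its hull and the outer rim of each hole. The sets of hulls and holes also determine the family: on cutting all their boundary bonds, each member is the component containing the inner rim of a hull. We may therefore bound $W_\sigma$ by summing over hulls and holes independently.

The holes contribute at most $\exp[O(L^d{\rm e}^{-d\sigma})]=\exp[o(\epsilon L^d)]$. Each hull has perimeter at least $b$, and their total perimeter is at least $2dn^{1-1/d}$. With $s=Q/\sqrt b$, the hulls contribute at most
\beq
{\rm e}^{-d(\sigma-2s)n^{1-1/d}}\exp\Big[L^d{\rm e}^{dQ}\sum_{P\geq b}(c_d{\rm e}^{-s})^P\Big].
\eeq
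The last factor tends to 1 because $s\to\infty$ and $sb\gg Q$. Since $s=o(Q)$, \eqq{large} follows. Collecting factors,
\beq
Z\leq W_J(N)W_Q(\Nc)\,{\rm e}^{(h_0+\zeta)N+(g_0-\zeta)\Nc+o(\GL)},
\eeq
which is at most ${\rm e}^{-F+o(\GL)}$.

{\em Lower bound on $Z$.} We construct random droplets that will also serve as trial trajectories. Divide the substrate into cubic blocks of side $b$, truncated at its far faces. Order the blocks by their largest coordinate, breaking ties by coordinate sum, and order the sites within each block by coordinate sum. Remaining ties are broken arbitrarily. Let $U_n$ be the first $n$ sites. This set contains every substrate site coordinatewise below one of its members, and lies in a cube of side $n^{1/d}+b$. It is therefore connected, and
\beq
P(U_n)\leq2dn^{1-1/d}+o(L^{d-1}).
\label{perim}
\eeq

An untruncated block contains $\nu=db^{d-1}(b-1)$ bonds. Independently in each such block, mark no bond with probability $1/(1+\nu\epsilon)$, or exactly one, each with probability $\epsilon/(1+\nu\epsilon)$. Treat each marked pair as a unit, and each other site as a unit. Orient the units one at a time, uniformly among orientations that are neither aligned nor antialigned with orientation 1 or with any neighboring unit already oriented. There are always at least $R-8d$ choices. Call the result $\xi$.

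For $k\leq n$, let $\eta_{n,k}$ have orientation 1 on $U_k$, agree with $\xi$ on $U_n\setminus U_k$, and be empty elsewhere. The set $U_n\setminus U_k$ consists of whole blocks and at most two partial ones. Let $\eta$ be a possible value of $\eta_{n,k}$, with $D$ aligned pairs in the whole blocks. These pairs are exactly the marked bonds there. If $j$ of the whole blocks are untruncated, then
\beq
{\rm Prob}(\eta_{n,k}=\eta)\leq\frac{\epsilon^D\,(R-8d)^{-(n-k-D)}R^{2m}}{(1+\nu\epsilon)^j}.
\eeq
Here $j\ln(1+\nu\epsilon)=d\epsilon(n-k)+o(\epsilon L^d)$. Replacing $R-8d$ by $R$ changes the exponent by $O(L^d/R)=o(\epsilon L^d)$. Because $\eta$ has no antialigned bonds, \eqq{weight} gives
\beq
w(\eta)\geq R^{-(n-k)}\,{\rm e}^{QD-G(U_n)+g_0k-QP(U_k)/2}.
\eeq
Since $\epsilon R={\rm e}^Q$, the dependence on $D$ cancels in the ratio of these two bounds. With \eqq{perim} we obtain
\beq
{\rm Prob}(\eta_{n,k}=\eta)\leq w(\eta)\,{\rm e}^{F(n^{1/d},k^{1/d})+o(\GL)}.
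\label{trial}
\eeq
If each of $n$ and $k$ is zero or exceeds $m$, then $\eta_{n,k}$ has $N=n$ and $\Nc=k$. Summing \eqq{trial} over $\eta$ gives $Z(n,k)\geq{\rm e}^{-F-o(\GL)}$, which completes the proof of \eqq{surface}.

\section{Nucleation rate and pathways}

Define the {\em cost} of a move made from $(x,y)$ to be $F(x,y)$ for an exchange and $F(x,y)-\omega$ for a rotation. There are only ${\rm e}^{O(Q)}$ values of $(N,\Nc)$. By \eqq{surface} and the rate bounds of Appendix A, all moves of cost at least $\Gamma'$ together have conductance at most
\beq
p\,{\rm e}^{-\Gamma'+o(\GL)}.
\label{cost}
\eeq
We use throughout that $\FL$, $\FX$ and $\FS$ each increase up to their maximum and then decrease, and that $\lS$ lies between $\lL$ and $\lX$.

{\em Lower bound on $\mathcal C$.} We use the random-path method~\cite{sinclair}. Consider a random path of at most $T$ moves from the empty configuration to a covered one. Let $q$ be the mean number of times it uses a given move. For any admissible $\phi$, the Cauchy-Schwarz inequality along the path gives
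\beq
1\leq T\sum_{\rm moves}q\,(\Delta\phi)^2\leq2T\max(q/\kappa)\,\mathcal D(\phi).
\label{flow}
\eeq
Choose $\ell\in[0,L]$, let $n_0=\lfloor\ell^d\rfloor$, and sample $\xi$ once. Grow a liquid through $\eta_{n,0}$, $n\leq n_0$. Convert it through $\eta_{n_0,k}$, $k\leq n_0$, rotating one particle at a time to orientation 1. Then grow the crystal through $\eta_{n,n}$, $n\geq n_0$. For $\ell=L$ we stop after the first stage, and for $\ell=0$ only the last is needed.

This path has $T\leq L^d(R+1)={\rm e}^{O(Q)}$. A configuration met during a rotation differs from some $\eta_{n_0,k}$ at one site, so it obeys \eqq{trial} up to a factor ${\rm e}^{O(Q)}$. \eqq{flow} thus gives $\mathcal C\geq p\,{\rm e}^{-\Gamma'-o(\GL)}$, where $\Gamma'$ is the largest cost on the path, provided that $r\geq1$ if rotations are used.

The choices $\ell=L$ and $\ell=0$ give $\Gamma'=\GL$ and $\Gamma'=\GS$. If $\lS<\ell_\omega<\lL$ then $\ell_\omega>\lX$, so $r\to\infty$ and we may choose $\ell=\ell_\omega$. The three stages then cost at most $\FL(\ell_\omega)$, $\FL(\ell_\omega)+\GX-\omega$ and $\FS(\ell_\omega)$, none of which exceeds $\FS(\ell_\omega)$. Finally, if $\ell_*=\lL$ then $\lL\leq\ell_0$, so that $\FS(\ell_*)\geq\GL$ and $\Gamma=\GL$. In every case,
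\beq
\mathcal C\geq p\,{\rm e}^{-\Gamma-o(\GL)}.
\label{caplow}
\eeq

{\em Upper bound on $\mathcal C$.} For $0<x_1\leq x_2\leq\lL$, take $\phi$ to be the indicator function of
\beq
\Omega(x_1,x_2)=\{x<x_1\}\cup\{x<x_2,\ y<\lX\}.
\eeq
To accuracy $o(\lL)$, a move that leaves this set is (i) an exchange at $x=x_2$ with $y\leq\lX$; (ii) an exchange at $x=x_1$ with $y\geq\lX$; or (iii) a move at $y=\lX$ with $x_1\leq x\leq x_2$. Type (iii) does not arise if $x_1=x_2$. There are three cases.

(a) If $\ell_*=\lL$, use $\Omega(\lL,\lL)$. Since $\FX\geq0$ on $[0,\lL]$, every exit costs at least $\GL$.

(b) If $\ell_*<\lL$ and $\omega\leq\GX$, use $\Omega(\ell_*,\lL)$. Here $\lX<\lS\leq\ell_*$. Type (i) costs at least $\GL$, and type (ii) at least $\FS(\ell_*)$. Type (iii) costs at least $\FL(\ell_*)+\FX(\ell_\omega)$, which is at least $\FS(\ell_*)$.

(c) If $\ell_*<\lL$ and $\omega>\GX$, use $\Omega(\ell_*,\ell_*)$. Here $\ell_*\geq\ell_0$, so the minimum of $\FX$ on $[0,\ell_*]$ is $\FX(\ell_*)\leq0$. Every exit costs at least $\FS(\ell_*)$, which is less than $\GL$.

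By \eqq{cost}, $\mathcal C\leq p\,{\rm e}^{-\Gamma+o(\GL)}$. Together with Eqs.~(\ref{life}) and (\ref{caplow}) and $Z(0,0)={\rm e}^{o(\GL)}$, this proves \eqq{main}.

{\em Pathways.} Fix $\theta>0$. By Eqs.~(\ref{cost}) and (\ref{caplow}), the mean number of moves of cost above $\Gamma+\theta\GL$ made before coverage is at most ${\rm e}^{-\theta\GL+o(\GL)}$. With probability tending to one, no such move occurs. The trajectory must nevertheless leave each set $\Omega$, so it does so where the limiting cost is at most $\Gamma$.

If $\FS(\ell_*)>\GL$ we are in case (a), with $\lL<\ell_0$, or in case (b). The only exit of cost $\Gamma=\GL$ is at $(\lL,0)$. This is the indirect pathway.

If $\FS(\ell_*)<\GL$, an exchange at $x=\lL$ requires $\FX(y)<0$, that is, $y>\ell_0$. No liquid critical nucleus forms. If also $\ell_\omega<\lS$ then $\ell_*=\lS$, and in cases (b) and (c) the only exit of cost $\Gamma=\GS$ is at $(\lS,\lS)$. This is the direct pathway.

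If instead $\ell_\omega>\lS$, then $\Gamma=\FS(\ell_\omega)$ is less than both $\GL$ and $\GS$, so no exchange occurs at either saddle. Take $\theta$ small and $x_1=\ell_\omega-\theta\lL>\lS$. Take $x_2=\lL$ in case (b), and $x_2=\ell_\omega+\theta\lL<\lL$ in case (c). Exits of type (i) cost at least $\FL(x_2)>\Gamma$, and those of type (ii) at least $\FS(x_1)>\Gamma$. Exchanges of type (iii) cost at least $\FL(\lS)+\GX>\GS>\Gamma$. In case (b), rotations of type (iii) cost $\FL(x)+\FX(\ell_\omega)$, which exceeds $\Gamma$ for $x>\ell_\omega$. The exit is therefore a rotation at $y=\lX$ with $|x-\ell_\omega|\leq\theta\lL$. Since $\theta$ is arbitrary, this is the conversion pathway.

\section{Coverage of the substrate}

Here $d=2$, $p\geq1/2$ and $L^2=o(Q)$. Let $\lambda=\lceil J/h_0\rceil=\lL[1+o(1)]$. Let $B$ be the set of uncovered configurations that contain a cluster of at least $\lambda^2$ particles. We show that the final stay in $B$ begins with few particles, and is too brief for many more to align.

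{\em Stays in $B$ are brief.} Filling a site with $k$ occupied neighbors changes $G$ by $J(2-k)-h_0$. From any configuration in $B$ we can cover the substrate without ever raising $G$ more than $J$ above its initial value, as follows. First fill the bounding rectangle of the cluster, using only sites with $k\geq2$. This is possible because a connected set that has no outside site with two neighbors in it is a rectangle. One side of the rectangle has length at least $\lambda$. Add rows along that side until the substrate is spanned, and then add columns. Only the first particle of a row can raise $G$, by at most $J$, and a whole row changes $G$ by at most $J-\lambda h_0\leq0$.

Fix one such order for each occupied set $A$. Give each new particle a uniformly random orientation among the $R-8$ or more that are neither aligned nor antialigned with a neighbor. Starting from $\eta$, a given $i$th insertion is made with probability at most $(R-8)^{-i}\leq2R^{-i}$. Its conductance is at least $p\,{\rm e}^{-J}w(\eta)R^{-i}$. A given move arises from at most $2^{L^2}$ starting configurations, since $\eta$ is determined by the move and $A$. Applying the Cauchy-Schwarz inequality along these paths, any $\phi$ that vanishes outside $B$ satisfies
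\beq
\sum_\eta w(\eta)\phi(\eta)^2\leq4L^22^{L^2}{\rm e}^J\,\mathcal D(\phi).
\eeq
The smallest decay rate of the dynamics killed on leaving $B$ is thus at least ${\rm e}^{-J-o(Q)}$. By the spectral theorem, the probability of remaining in $B$ for a time $t$ from $\eta$ is at most
\beq
\Big[\sum_{\eta'}w(\eta')/w(\eta)\Big]^{1/2}\exp\left(-t\,{\rm e}^{-J-o(Q)}\right).
\eeq
The prefactor is ${\rm e}^{O(QL^2)}$. For $t={\rm e}^{J+\delta Q/4}$ the whole expression is at most $\exp(-{\rm e}^{\delta Q/5})$.

The same argument applies to the set of all uncovered configurations if we first fill a line of $\lambda$ sites. This replaces $J$ by $J+2J\lambda<3\GL$. With probability tending to one, coverage therefore occurs before time ${\rm e}^{4\GL}$. Divide this period into intervals of length $t$. By a union bound none of them is spent wholly in $B$, so the final stay in $B$ lies within two consecutive intervals.

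{\em Few new particles can align.} Let $V={\rm e}^{\delta Q/4}\max(1,rt)$. Rotations are proposed at each site at rate at most $r$. By the Poisson tail bound and a union bound, with probability tending to one no site receives more than $V$ proposals in any interval. Over two intervals, the relative orientation of two particles then changes by at most $4V$.

Call an insertion {\em close} if its orientation is within $4V$ of that of a neighbor. Close insertions occur at total rate at most $36L^2V/R$, whatever the configuration. By \eqq{slow} and $\ln R=2Q-o(Q)$, this rate times $t$ is at most ${\rm e}^{-\delta Q/5}$. The probability of $n_1$ or more in one interval is therefore at most ${\rm e}^{-\delta Qn_1/5}$. Choosing $n_1=\lceil25\GL/(\delta Q)\rceil=O(\lL)$, with probability tending to one no interval contains that many.

{\em Few particles are present beforehand.} Suppose that every cluster has fewer than $\lambda^2$ particles. The isoperimetric inequality then gives $P(A)\geq4|A|/\lambda$, and $P(C)-4\geq4(|C|-1)/(\lambda+1)$ for each grain. By \eqq{grain}, minus the logarithm of the weight of a given partition into grains is at least
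\beq
\Big(\frac{2J}{\lambda}-h_0\Big)|A|+\Big(\frac{2Q}{\lambda+1}-g_0\Big)\sum_C(|C|-1).
\eeq
The two coefficients are $h[1+o(1)]$ and $h[1+2a-u+o(1)]$, and the sum over $C$ is at most $|A|$. The expression therefore exceeds $\chi h|A|$, where $\chi=\frac12\min(1,2+2a-u)>0$.

There are at most $2^{3L^2}={\rm e}^{o(Q)}$ choices of occupied set and partition, and $h\lL^2=\GL$. Configurations of this kind with $|A|\geq3\lL^2/\chi$ thus have total weight at most ${\rm e}^{-3\GL+o(Q)}$. \eqq{caplow} gives $\mathcal C\geq{\rm e}^{-2\GL}$, so with probability tending to one none of them is visited before coverage. Fewer than $3\lL^2/\chi$ particles are therefore present just before the final stay in $B$.

Now consider two aligned neighbors at the moment of coverage. Either both were present before that stay, or the later arrival was a close insertion made during it. Each close insertion accounts for at most five particles. Hence at most $3\lL^2/\chi+10n_1$ particles have an aligned neighbor, which is a fraction $[3/\chi+o(1)]/K^2$ of the total.

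{\em Rapid rotation.} Finally, let $r\to\infty$ with all other parameters fixed. Rotations connect all configurations with the same occupied set, so they equilibrate orientations between successive exchanges. For small $p$ the insertion rate is $pw'/w$. For each position of the last vacancy, the flux into a covered configuration is then proportional to $w\cdot w'/w=w'$. The configuration at coverage therefore has the Boltzmann distribution on covered configurations. If $L>\ell_0$, the unique minimum of $F(L,y)$ is at $y=L$. By \eqq{surface}, $\Nc/L^2\to1$ in probability.

\begin{thebibliography}{99}
\bibitem{ostwald} W. Ostwald, Z. Phys. Chem. {\bf 22}, 289 (1897).
\bibitem{stranski} I. N. Stranski and D. Totomanow, Z. Phys. Chem. A {\bf 163}, 399 (1933).
\bibitem{sanders} D. P. Sanders, H. Larralde, and F. Leyvraz, Phys. Rev. B {\bf 75}, 132101 (2007).
\bibitem{sanz} E. Sanz, C. Valeriani, D. Frenkel, and M. Dijkstra, Phys. Rev. Lett. {\bf 99}, 055501 (2007).
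\bibitem{hw} L. O. Hedges and S. Whitelam, J. Chem. Phys. {\bf 135}, 164902 (2011); arXiv:1103.0334.
\bibitem{iwamatsu} M. Iwamatsu, J. Chem. Phys. {\bf 134}, 164508 (2011).
\bibitem{kashchiev} D. Kashchiev, J. Cryst. Growth {\bf 530}, 125300 (2020).
\bibitem{eaton} D. Eaton, I. Saika-Voivod, R. K. Bowles, and P. H. Poole, arXiv:2105.01523 (2021).
\bibitem{james} D. James {\em et al.}, J. Chem. Phys. {\bf 150}, 074501 (2019).
\bibitem{gispen} W. Gispen, P. G. Bolhuis, and M. Dijkstra, arXiv:2504.06922 (2025).
\bibitem{trinkaus} H. Trinkaus, Phys. Rev. B {\bf 27}, 7372 (1983).
\bibitem{bz} A. M. Berezhkovskii and V. Yu. Zitserman, Physica A {\bf 166}, 585 (1990).
\bibitem{peters} B. Peters, J. Chem. Phys. {\bf 131}, 244103 (2009).
\bibitem{bowles} R. K. Bowles and P. Harrowell, arXiv:2109.12226 (2021).
\bibitem{ss} R. H. Schonmann and S. B. Shlosman, Commun. Math. Phys. {\bf 194}, 389 (1998).
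\bibitem{cirillo} E. N. M. Cirillo and E. Olivieri, J. Stat. Phys. {\bf 83}, 473 (1996).
\bibitem{bet} G. Bet, A. Gallo, and S. Kim, arXiv:2208.11869 (2022).
\bibitem{yu} L. Yu, J. Am. Chem. Soc. {\bf 125}, 6380 (2003).
\bibitem{bovier} A. Bovier and F. den Hollander, {\em Metastability: A Potential-Theoretic Approach} (Springer, 2015), Chap.~7.
\bibitem{lw} L. H. Loomis and H. Whitney, Bull. Am. Math. Soc. {\bf 55}, 961 (1949).
\bibitem{timar} \'A. Tim\'ar, Proc. Am. Math. Soc. {\bf 141}, 475 (2013).
\bibitem{lm} J. L. Lebowitz and A. E. Mazel, J. Stat. Phys. {\bf 90}, 1051 (1998).
\bibitem{sinclair} A. Sinclair, Combin. Probab. Comput. {\bf 1}, 351 (1992).
\end{thebibliography}

\end{document}
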